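\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tf}{\operatorname{tf}}
\newcommand{\fp}{\operatorname{fp}}
\newcommand{\ep}{\epsilon}
\newcommand{\gb}{\overline{g}}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\nab}{\overline{\nabla}}
\newcommand{\Lo}{\mathring{L}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\hh}{\widehat{h}}
\newcommand{\Rh}{\widehat{R}}
\newcommand{\cB}{\mathcal{B}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title[Chern-Gauss-Bonnet for Singular Yamabe Metrics]{A Short Proof of the
Chern-Gauss-Bonnet Formula for Singular Yamabe Metrics in Dimension Four}
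\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the Chern-Gauss-Bonnet formula of Graham and Gursky
for four-dimensional singular Yamabe metrics, including the explicit form of
its boundary integrand. The proof rests on one change of variables near the
boundary, which removes the mean curvature from both the Yamabe equation and
Chern's boundary term. The same calculation yields the companion formula for
the singular $\sigma_2$-Yamabe problem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

In this paper we give a new proof of the Chern-Gauss-Bonnet formula found by
Graham and Gursky \cite{GG} for singular Yamabe metrics in dimension 4.
Throughout, $M$ is a compact connected 4-manifold with nonempty boundary,
$\gb$ is a metric smooth up to $\pa M$, and $r$ is the $\gb$-distance to
$\pa M$. By \cite{LN}, \cite{AM}, \cite{M}, \cite{ACF}, exactly one defining
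function $u$ for $\pa M$ makes the scalar curvature of $g=u^{-2}\gb$ equal to
$-12$. One calls $g$ a singular Yamabe metric and $\gb$ a smooth
compactification of $g$. The regularity theorem of \cite{M}, \cite{ACF} says
that $u$ is smooth in the interior and polyhomogeneous at $\pa M$, with
\begin{equation}\label{uexp}
u=r+u_2r^2+u_3r^3+u_4r^4+\mathcal{L}\,r^5\log r+O(r^5).
\end{equation}
We use only the consequence that $u\in C^{4,\gamma}(M)$ for $0<\gamma<1$,
with $u=r+O(r^2)$.

If a function of $\ep$ is a linear combination of $\ep^{-3}$, $\ep^{-2}$,
$\ep^{-1}$, $\log\ep$ and $1$, plus an error which is $o(1)$ as $\ep\to0$,
its finite part $\fp$ is the coefficient of $1$. The renormalized volume
(\cite{G}, \cite{GoW}) is
\[
V(g,\gb)=\fp\Vol_g(\{r>\ep\}).
\]

We keep the notation of \cite{GG}. Thus $R$, $W$ and $E$ are the scalar
curvature, Weyl tensor and trace-free Ricci tensor of $g$, norms of tensors
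are full contractions, and a bar indicates curvature of $\gb$. The index $0$
refers to the inward unit normal $\pa_r$ and Latin indices are tangential;
the sign of the curvature tensor is such that $\Rb_{0i0j}$ has trace
$\Rb_{00}$. The metric induced by $\gb$ on $\pa M$ is $h$, the second
fundamental form is $L$ (with $L=h$ for the Euclidean unit ball), its trace
is $H$, and its trace-free part is $\Lo$. Set
\begin{equation}\label{B}
\begin{split}
24\cB_{\gb}={}&\pa_r\Rb+124\Lo^{ij}\Wb_{0i0j}+108\tr(\Lo^3)+14H|\Lo|^2\\
&+24\Lo^{ij}\Rb_{ij}+6H\Rb_{00}-\tfrac{10}{3}H\Rb-\tfrac{16}{9}H^3.
\end{split}
\end{equation}

\begin{theorem}[Graham-Gursky]\label{main}
For every four-dimensional singular Yamabe metric $g$ and every smooth
compactification $\gb$,
\[
8\pi^2\chi(M)=\frac14\int_M|W|^2\,dv_g-\frac12\fp\int_{r>\ep}|E|^2\,dv_g
+6V(g,\gb)+\int_{\pa M}\cB_{\gb}\,dv_h.
\]
\end{theorem}

For Poincar\'e-Einstein metrics with geodesic compactifications this is due
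to Anderson \cite{An}; Albin \cite{Al} treated such metrics in all even
dimensions. Feng \cite{F} dropped the Einstein condition in dimension 4,
assuming a geodesic compactification with totally geodesic boundary. In all
of these cases there is no boundary integral. The only proof of the general
formula that we know of is the one in \cite{GG}; the later Gauss-Bonnet
theorem of Chang-McKeown-Yang \cite{CMY} takes it as an input.

The difficulty lies in identifying $\cB_{\gb}$. Graham and Gursky apply
Chern's formula to $\gb$ and pass to $g$ by a divergence identity for
$\sigma_2$ of the Schouten tensor. They then compute three normal
derivatives of the metric and the coefficients $u_2$, $u_3$, $u_4$ in terms
of curvature, multiply out the expansions of five flux terms and of the area
form, and simplify with the Codazzi and Bianchi identities.

We apply Chern's formula to $g$ itself on $\{r\geq\ep\}$, as in \cite{An},
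\cite{Al}, \cite{F}, and replace these expansions by a substitution. Let
$a^3\,dv_h$ be the area form of the level sets of $r$, and put
\begin{equation}\label{subst}
w=\frac{u}{a},\qquad \rho=\int_0^r\frac{dr}{a},
\end{equation}
the integral being taken along normal geodesics. Then $g=w^{-2}(a^{-2}\gb)$,
and every level set of $r$ is minimal for $a^{-2}\gb$. (For the unit ball,
$a^{-2}\gb$ is a cylinder and $w=\sinh\rho$.) To the order that matters, and
up to a divergence, the Yamabe equation becomes
\[
2w_\rho^2-ww_{\rho\rho}=2+\kappa w^2
\]
with a known coefficient $\kappa$. The two Taylor coefficients of $w$ that we
need can be read off from this. Moreover, the singular part of Chern's
integrand is a cubic in $w_\rho/w$ with no quadratic term. The ingredients
of \eqref{subst} are classical: $a$ is the function used in Bishop's volume
comparison theorem, and $\rho$ is the analogue of conformal time in
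cosmology. Our contribution is their use in this calculation.

Two further results of \cite{GG} follow with little extra work.

\begin{corollary}[Graham-Gursky]\label{umbilic}
If $\Lo=0$ on $\pa M$, then $|E|_{\gb}$ is bounded. The finite part of the
integral in Theorem~\ref{main} is then an ordinary integral over $M$, and
$V(g,\gb)+\frac16\int_{\pa M}\cB_{\gb}\,dv_h$ does not depend on the smooth
compactification.
\end{corollary}

The second concerns the singular $\sigma_2$-Yamabe equation
$\sigma_2(g^{-1}P)=\frac32$, where $P$ is the Schouten tensor. Equivalently,
\begin{equation}\label{sigma2}
\tfrac1{24}R^2-\tfrac12|E|^2=6.
\end{equation}

\begin{theorem}[Graham-Gursky]\label{main2}
Let $u\in C^{4,\gamma}(M)$ be a defining function, smooth in the interior,
such that $g=u^{-2}\gb$ satisfies \eqref{sigma2}. Then the expansion of
$\Vol_g(\{r>\ep\})$ has no $\log\ep$ term, and
\[
8\pi^2\chi(M)=\frac14\int_M|W|^2\,dv_g+6V(g,\gb)
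+\int_{\pa M}\cB^{\sigma_2}_{\gb}\,dv_h,
\]
where
$\cB^{\sigma_2}_{\gb}=\cB_{\gb}+\frac19H|\Lo|^2
-3\big(\Lo^{ij}\Wb_{0i0j}+\tr(\Lo^3)\big)$.
\end{theorem}

\noindent
The solutions considered in \cite{GG} have expansions of the form
\eqref{uexp}, so they have the regularity assumed here.

Theorem~\ref{main} is proved in \S\ref{proof}, using only the regularity of
$u$, Chern's formula, and textbook identities of Riemannian geometry.
Corollary~\ref{umbilic} and Theorem~\ref{main2} are proved in
\S\ref{further}.

\section{Proof of Theorem~\ref{main}}\label{proof}

Let $u\in C^{4,\gamma}(M)$ be a defining function, smooth in the interior,
with $u=r+u_2r^2+O(r^3)$, and let $g=u^{-2}\gb$. The equation $R=-12$ will be
imposed only after the two lemmas below.

In dimension $m$, the curvature of a metric $u^{-2}k$ is given in terms of
that of $k$ by (\cite[1.159]{B})
\begin{equation}\label{conf}
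\begin{aligned}
R(u^{-2}k)&=u^2R(k)+2(m-1)u\Delta_ku-m(m-1)|du|_k^2,\\
\tf\Ric(u^{-2}k)&=\tf\big(\Ric(k)+(m-2)u^{-1}\nabla_k^2u\big).
\end{aligned}
\end{equation}
Near $\pa M$, the density $r^4dv_g$ is of class $C^{3,\gamma}$, and
\eqref{conf} shows that $r^2|E|^2_g\,dv_g=r^2|E|^2_{\gb}\,dv_{\gb}$ is of
class $C^2$. By Taylor's theorem, both finite parts in Theorem~\ref{main}
exist. Also $|W|^2_g\,dv_g=|\Wb|^2_{\gb}\,dv_{\gb}$ is integrable.

Write $\gb=dr^2+h_r$ on a collar, and denote $\pa_r$ by a prime. From now on
$L=-\frac12h_r'$, $H$ and $\Lo$ are defined on every level set of $r$, and
$\nabla$, $\Delta$, $R^h_{ij}$, $R^h$ are the connection, Laplacian, Ricci
tensor and scalar curvature of $h_r$. Define $a>0$ by $dv_{h_r}=a^3dv_h$, and
set
\[
\eta=\tfrac13H,\qquad s=a^2R^h,\qquad \ell=a^2|\Lo|^2.
\]
Thus $a'=-\eta a$, and $a=1$ on $\pa M$. All expansions below are uniform on
$\pa M$, and their coefficients are evaluated at $r=0$. For functions on
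$\pa M$, the sign $\equiv$ means that the two sides have the same integral.

The Riccati and Gauss equations are
\begin{equation}\label{RG}
(L^i{}_j)'=(L^2)^i{}_j+\Rb_0{}^i{}_{0j},\qquad
R^h_{ij}=\Rb_{ij}-\Rb_{0i0j}+HL_{ij}-(L^2)_{ij}.
\end{equation}
Their traces are
\begin{equation}\label{traces}
3\eta'=\Rb_{00}+3\eta^2+|\Lo|^2,\qquad
R^h=\Rb-2\Rb_{00}+6\eta^2-|\Lo|^2,
\end{equation}
and eliminating $\Rb_{00}$ leaves
\begin{equation}\label{Rbar}
\Rb=6\eta'-12\eta^2+a^{-2}(s-\ell).
\end{equation}
We also need $\ell'$ and $s'$ on $\pa M$. Put
\[
X=\Lo^{ij}\Rb_{ij}+2\eta|\Lo|^2,\qquad Y=\Lo^{ij}\Wb_{0i0j}+\tr(\Lo^3).
\]
Contract \eqref{RG} with $\Lo$, using
$\Lo^{ij}\Rb_{0i0j}=\Lo^{ij}\Wb_{0i0j}+\frac12\Lo^{ij}\Rb_{ij}$ and
$\tr(\Lo L^2)=\tr(\Lo^3)+2\eta|\Lo|^2$. At $r=0$ this gives
\begin{equation}\label{XY}
\ell'=2\tr(\Lo L')-2\eta|\Lo|^2=X+2Y,\qquad
s'\equiv2\Lo^{ij}R^h_{ij}=X-2Y.
\end{equation}
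Here the congruence comes from $s'=(R^h)'-2\eta R^h$ and the first variation
of scalar curvature (\cite[1.174]{B}),
$(R^h)'=2L^{ij}R^h_{ij}-2\nabla^i\nabla^jL_{ij}+2\Delta H$.

Now define $w$ and $\rho$ by \eqref{subst}. We use $\rho$ only as a
parameter along each normal geodesic; tangential derivatives are always
taken at fixed $r$. Let a dot denote $\pa_\rho=a\pa_r$. Then
\begin{equation}\label{wdot}
\dot w=u'+\eta u,\qquad \ddot w=a(u''+\eta u'+\eta'u).
\end{equation}
Since $w$ is $C^4$, it has an expansion
\[
w=\rho+w_2\rho^2+w_3\rho^3+w_4\rho^4+o(\rho^4)
\]
which may be differentiated twice. Since $u$ is $C^4$, we also have
\begin{equation}\label{tang}
\nabla u=O(r^2),\qquad \nabla^2u=O(r^2),\qquad
\Delta u=\rho^2\Delta u_2+o(\rho^2).
\end{equation}

\begin{lemma}\label{ode}
The scalar curvature $R$ of $g$ satisfies
\begin{equation}\label{odeeq}
2\dot w^2-w\ddot w=-\tfrac16R+\tfrac16(s-\ell)w^2+\rho^3\Delta u_2+o(\rho^3).
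\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta_{\gb}u=u''-3\eta u'+\Delta u$. So \eqref{conf} with $m=4$,
and \eqref{wdot}, give respectively
\begin{align*}
-\tfrac16R&=2(u')^2-uu''+3\eta uu'-\tfrac16\Rb u^2-u\Delta u+2|\nabla u|^2,\\
2\dot w^2-w\ddot w&=2(u')^2-uu''+3\eta uu'+(2\eta^2-\eta')u^2.
\end{align*}
Subtract, and apply \eqref{Rbar} and \eqref{tang}.
\end{proof}

Next we recall Chern's formula \cite{C}. For a compact Riemannian
4-manifold $(N,g)$ with induced metric $\hh$ on $\pa N$,
\begin{equation}\label{chern}
8\pi^2\chi(N)=\int_N\big(\tfrac14|W|^2-\tfrac12|E|^2+\tfrac1{24}R^2\big)\,dv_g
+\int_{\pa N}S\,dv_{\hh},
\end{equation}
where
\[
S=4\lambda_1\lambda_2\lambda_3
+2(\lambda_1K_{23}+\lambda_2K_{13}+\lambda_3K_{12}).
\]
The $\lambda_i$ are the eigenvalues of the shape operator $A$ for the inward
normal, and $K_{jk}$ is the sectional curvature of $g$ on the plane of the
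$j$th and $k$th principal directions. Let hats indicate curvature of $\hh$.
For distinct $i,j,k$, the Gauss equation says
$K_{jk}=\frac12\Rh-\Rh_{ii}-\lambda_j\lambda_k$. Hence
$S=\Rh\tr A-2A^{ij}\Rh_{ij}-2\det A$. Writing $A=\alpha I+\Ao$ with $\Ao$
trace-free, so that
$\det A=\alpha^3-\frac12\alpha|\Ao|^2+\frac13\tr(\Ao^3)$, we obtain
\begin{equation}\label{S}
S=-2\alpha^3+\alpha\big(\Rh+|\Ao|^2\big)-2\Ao^{ij}\Rh_{ij}-\tfrac23\tr(\Ao^3).
\end{equation}
We take $N=\{r\geq\ep\}$, for which $\chi(N)=\chi(M)$ when $\ep$ is small.

\begin{lemma}\label{bdry}
If $w_2=0$, then $\int_{r=\ep}S\,dv_{\hh}$ is a polynomial in $\ep^{-1}$ plus
$o(1)$. Its finite part is $\int_{\pa M}T\,dv_h$, where
\begin{equation}\label{T}
\begin{split}
24T={}&6\eta''-30\eta\eta'+18\eta^3-12\eta(s+\ell-12w_3)\\
&-432w_4+24\ell'-16\tr(\Lo^3).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
On a level set of $r$ we have $\hh=u^{-2}h_r$, and the inward $g$-unit normal
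is $u\pa_r$. So $A=-\frac12u\,\hh^{-1}\hh'=uL+u'I$ as an endomorphism, and
therefore
\[
\alpha=\dot w,\qquad \Ao=u\Lo,\qquad dv_{\hh}=w^{-3}dv_h.
\]
By \eqref{conf} with $m=3$, and \eqref{tang},
\[
w^{-2}\Rh=s+4\rho\Delta u_2+o(\rho),\qquad
\tf\Rh_{ij}=\tf R^h_{ij}+O(r).
\]
Thus \eqref{S} becomes
\[
w^{-3}S=-2\Big(\frac{\dot w}{w}\Big)^3
+\frac{\dot w}{w}\big(s+\ell+4\rho\Delta u_2\big)
-2\Lo^{ij}R^h_{ij}-\tfrac23\tr(\Lo^3)+o(1).
\]
Since $w_2=0$, we have $\dot w/w=\rho^{-1}+2w_3\rho+3w_4\rho^2+o(\rho^2)$,
and its cube is $\rho^{-3}+6w_3\rho^{-1}+9w_4+o(1)$. It follows that
\begin{equation}\label{Srho}
\begin{split}
w^{-3}S={}&-2\rho^{-3}+(s+\ell-12w_3)\rho^{-1}-18w_4+\ell'-\tfrac23\tr(\Lo^3)\\
&+\big[s'-2\Lo^{ij}R^h_{ij}+4\Delta u_2\big]+o(1).
\end{split}
\end{equation}
The bracket has integral zero by \eqref{XY}.

It remains to expand $\rho^{-1}$ and $\rho^{-3}$ in powers of $r$. From
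$\rho''=\eta\rho'$ we get $\rho=r\big(1+b_1r+b_2r^2+b_3r^3+O(r^4)\big)$, with
\[
b_1=\tfrac12\eta,\qquad b_2=\tfrac16(\eta'+\eta^2),\qquad
b_3=\tfrac1{24}(\eta''+3\eta\eta'+\eta^3).
\]
So the constant term of $\rho^{-1}$ is $-\frac12\eta$, and that of
$\rho^{-3}$ is
\[
-3b_3+12b_1b_2-10b_1^3=-\tfrac18\big(\eta''-5\eta\eta'+3\eta^3\big).
\]
Insert these in \eqref{Srho}, set $r=\ep$, and integrate against $dv_h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $R=-12$. The left side of \eqref{odeeq} is $2+6w_2\rho+O(\rho^2)$ and the
right side is $2+O(\rho^2)$, so $w_2=0$. The left side is then
\begin{equation}\label{lhs}
2+6w_3\rho^2+4w_4\rho^3+o(\rho^3),
\end{equation}
and comparing coefficients gives
\begin{equation}\label{ws}
36w_3=s-\ell,\qquad 24w_4\equiv s'-\ell'.
\end{equation}
Take finite parts in \eqref{chern} for $N=\{r\geq\ep\}$. Since
$\frac1{24}R^2=6$, Lemma~\ref{bdry} yields the formula of the theorem with
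$T$ in place of $\cB_{\gb}$.

To see that $T\equiv\cB_{\gb}$, substitute \eqref{ws} into \eqref{T} and
differentiate \eqref{Rbar} at $r=0$:
\begin{align*}
24T&\equiv6\eta''-30\eta\eta'+18\eta^3-8\eta s-16\eta\ell-18s'+42\ell'
-16\tr(\Lo^3),\\
\Rb'&=6\eta''-24\eta\eta'+2\eta s-2\eta\ell+s'-\ell'.
\end{align*}
Subtracting, and then using \eqref{traces} and \eqref{XY}, we find
\begin{align*}
24T-\Rb'&\equiv\eta\big(18\eta^2-6\eta'-10s-14\ell\big)+43\ell'-19s'
-16\tr(\Lo^3)\\
&\equiv\eta\big(18\Rb_{00}-10\Rb-48\eta^2-6|\Lo|^2\big)+24X+124Y-16\tr(\Lo^3).
\end{align*}
By the definitions of $X$, $Y$ and $\eta=\frac13H$, the last line is exactly
$24\cB_{\gb}-\Rb'$.
\end{proof}

\section{The umbilic case and the singular $\sigma_2$-Yamabe problem}
\label{further}

Both remaining results depend on the leading terms of $E$, which were not
needed in \S\ref{proof}. We continue with the notation of that section.

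\begin{lemma}\label{Elemma}
If $w_2=0$, then on the collar
\begin{equation}\label{Ebar}
|E|^2_{\gb}=4(u'/u)^2|\Lo|^2-4(u'/u)\Lo^{ij}\Rb_{ij}+O(1),
\end{equation}
and consequently
\begin{equation}\label{Eg}
|E|_g^2=4\ell\rho^2+8Y\rho^3+O(\rho^4).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ddot w=O(r)$, equation \eqref{wdot} gives $u''+\eta u'=O(r)$. The
components of the Hessian of $u$ with respect to $\gb$ are therefore
\[
\nab^2_{00}u=-\eta u'+O(r),\qquad \nab^2_{0i}u=O(r),\qquad
\nab^2_{ij}u=-\eta u'(h_r)_{ij}-u'\Lo_{ij}+O(r^2).
\]
By \eqref{conf}, $E_{00}$, $E_{0i}$ and the $h_r$-trace of $E_{ij}$ are
bounded, while the $h_r$-trace-free part of $E_{ij}$ is
$-2(u'/u)\Lo_{ij}+\tf\Rb_{ij}+O(r)$. This proves \eqref{Ebar}. Multiply it by
$a^2u^2$ and use $u'=1-\eta r+O(r^2)$ to get
\[
w^{-2}|E|_g^2=a^2u^2|E|^2_{\gb}=4\ell+4(\ell'-X)r+O(r^2).
\]
Now \eqref{Eg} follows from \eqref{XY} and $w^2=\rho^2+O(\rho^4)$.
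\end{proof}

\begin{proof}[Proof of Corollary~\ref{umbilic}]
We saw that $w_2=0$ for a singular Yamabe metric. The hypothesis gives
$\Lo=O(r)$, so $|E|_{\gb}$ is bounded by \eqref{Ebar}. Hence
$\int_M|E|^2\,dv_g$ converges. It depends only on $g$, as does
$\int_M|W|^2\,dv_g$, and the last assertion follows from
Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By \eqref{conf}, $|E|_g=O(r)$ and $R$ tends to $-12|du|^2_{\gb}$ at $\pa M$.
So \eqref{sigma2} forces $|du|_{\gb}=1$ on $\pa M$, and near $\pa M$ it reads
\[
-\tfrac16R=2\big(1+\tfrac1{12}|E|_g^2\big)^{1/2}
=2+\tfrac1{12}|E|_g^2+O(r^4).
\]
In particular $R=-12+O(r^2)$, and Lemma~\ref{ode} again gives $w_2=0$. Now
\eqref{Eg} shows that the right side of \eqref{odeeq} differs from its value
for $R=-12$ by $\frac13\ell\rho^2+\frac23Y\rho^3+O(\rho^4)$. In view of
\eqref{lhs}, this adds $\frac1{18}\ell$ to the value of $w_3$ in \eqref{ws}
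and $\frac16Y$ to that of $w_4$. By \eqref{T}, it adds $8\eta\ell-72Y$ to
$24T$. Thus $T\equiv\cB_{\gb}+\frac19H|\Lo|^2-3Y=\cB^{\sigma_2}_{\gb}$.

Finally, \eqref{chern} and \eqref{sigma2} give
\[
8\pi^2\chi(M)=\frac14\int_{r>\ep}|W|^2\,dv_g+6\Vol_g(\{r>\ep\})
+\int_{r=\ep}S\,dv_{\hh}.
\]
By Lemma~\ref{bdry}, the last integral has no $\log\ep$ term, so neither has
the volume. Taking finite parts completes the proof.
\end{proof}

\end{document}
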